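# Sharp remainders in the $L^p$ Hardy inequality for the fractional Laplacian, and the norm of the Hardy semigroup beyond the threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** We strengthen the optimal $L^p$ Hardy inequality of Bogdan, Jakubowski, Lenczewska and Pietruska-Pałuba in three ways. We add the full $L^2$ Hardy deficit as a remainder, with the sharp constant. On a ball we add an infinite series of logarithmic terms, each with the sharp constant. Finally, we determine up to a constant factor the amount by which the $L^p$ norm of the Feynman–Kac semigroup exceeds $1$ beyond the contractivity threshold.

## 1. Introduction

Let $0<\alpha<\min(2,d)$ and $m=d-\alpha$. Let $A=(-\Delta)^{\alpha/2}$ on $\mathbb R^d$, with jump kernel $\nu(x,y)=\mathcal A_{d,-\alpha}|x-y|^{-d-\alpha}$. Functions are real-valued, $a^{\langle k\rangle}=|a|^k\operatorname{sgn}a$, $1<p<\infty$ and $p'=p/(p-1)$. Put
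$$
\mathcal E_p[u]=\frac12\iint (u(x)-u(y))\big(u(x)^{\langle p-1\rangle}-u(y)^{\langle p-1\rangle}\big)\nu(x,y)\,dy\,dx,\qquad I_p[u]=\int\frac{|u|^p}{|x|^\alpha}\,dx .
$$
For $0<b<m$ define
$$
\kappa(b)=\frac{2^\alpha\Gamma(\frac{b+\alpha}2)\Gamma(\frac{d-b}2)}{\Gamma(\frac b2)\Gamma(\frac{m-b}2)},\qquad K_p=\kappa\Big(\frac mp\Big),\qquad \sigma_p=-\frac{2}{pp'}\,\kappa''\Big(\frac mp\Big).
$$
We have $\kappa(b)=\kappa(m-b)$, and (4) below shows that $\sigma_p>0$.

### Known results

Bogdan, Jakubowski, Lenczewska and Pietruska-Pałuba [1] proved that
$$
\mathcal E_p[u]=K_pI_p[u]+D_p[u]\ \ge\ K_pI_p[u],\qquad u\in L^p(\mathbb R^d), \tag{1}
$$
and that $K_p$ is sharp. The *deficit* $D_p[u]\ge0$ is the double integral (2) below. For $p=2$ this goes back to Herbst [2] and Frank, Lieb and Seiringer [3].

Let $N_p(\varepsilon)$ be the norm on $L^p$ of the Feynman–Kac operator
$$
\exp\big(-t(A-(K_p+\varepsilon)|x|^{-\alpha})\big).
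$$
It does not depend on $t>0$. By [1, Theorems 3 and 4], $N_p(\varepsilon)\le1$ if and only if $\varepsilon\le0$, and for $p\neq2$ the norm is finite for small $\varepsilon>0$.

Later work on the forms $\mathcal E_p$ treats other geometries:

- Kijaczko and Lenczewska [4] found the sharp constants for half-spaces and convex domains.
- Bogdan, Dyda and Szczukiewicz [5] obtained critical weights on the line, and Bogdan, Gupta, Kaleta and Szczukiewicz [6] did so in the discrete setting.
- Kijaczko and Szczukiewicz [7] obtained a remainder on the half-space, with a constant not claimed to be sharp.

For $p=2$, Tzirakis [8, Theorem 5] showed that on a bounded domain some positive multiple of $|x|^{-\alpha}\log^{-2}(R/|x|)$ can be added to the Hardy weight. Dima and Ignat [9] use this result, and list (1) among the cases they leave untreated. Kijaczko and Sahu [10] found sharp logarithmic inequalities for Gagliardo seminorms in the borderline case $sp=d$, which does not overlap with our setting. For the Laplacian, the optimal series of logarithmic remainders is due to Filippas and Tertikas [11].

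### New results

**Theorem 1 (sharp remainder).** Let $1<p,q<\infty$ with $|\frac1q-\frac12|\le|\frac1p-\frac12|$. Then
$$
D_p[u]\ge\frac{qq'}{pp'}\,D_q[u^{\langle p/q\rangle}],\qquad u\in L^p(\mathbb R^d),
$$
and the constant is sharp. In particular,
$$
\mathcal E_p[u]\ge K_p\int\frac{|u|^p}{|x|^\alpha}\,dx+\frac{4(p-1)}{p^2}\,D_2[u^{\langle p/2\rangle}].
$$
Conversely, $D_p[u]\le C(d,\alpha,p)\,D_2[u^{\langle p/2\rangle}]$.

Thus every remainder term in the $L^2$ inequality passes to $L^p$ with no loss in the constant $K_p$. The usual comparison of $\mathcal E_p$ with $\mathcal E_2$ loses this constant [1].

For $s\geq3$ let $\ell_1(s)=s$, $\ell_{j+1}=1+\log\ell_j$ and $\Pi_j=\ell_1\cdots\ell_j$.

**Theorem 2 (sharp second-order terms).**

(a) There is $R=R(d,\alpha,p)\ge e^3$ such that for all $u\in L^p(\mathbb R^d)$, with $\Pi_j$ evaluated at $\log(R/|x|)$,
$$
\mathcal E_p[u]\ge\int_{|x|<1}\Big(K_p+\frac{\sigma_p}{4}\sum_{j=1}^\infty\Pi_j^{-2}\Big)\frac{|u|^p}{|x|^\alpha}\,dx .
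$$

(b) Every coefficient is sharp. Let $n\ge1$, $c>\sigma_p/4$, $R>0$ and $C_0\ge0$. Every punctured neighbourhood of $0$ contains the support of some $u\in C_c^\infty$ with
$$
\mathcal E_p[u]+C_0\|u\|_p^p<\int\Big(K_p+\frac{\sigma_p}4\sum_{j<n}\Pi_j^{-2}+c\,\Pi_n^{-2}\Big)\frac{|u|^p}{|x|^\alpha}\,dx .
$$

(c) The best Hardy constant for $u\in C_c^\infty(\{1<|x|<e^L\})$ equals $K_p+\pi^2\sigma_pL^{-2}+O(L^{-3})$ as $L\to\infty$.

For example, if $d=3$, $\alpha=1$ and $p=2$, then $K_2=2/\pi$ and $\sigma_2/4=\pi/24$. For $p\ne2$, formula (4) gives $\sigma_p>\frac4{pp'}\sigma_2$. So Theorem 2 cannot be deduced from its case $p=2$ through Theorem 1.

**Theorem 3 (the norm beyond the threshold).** Let $p\ne2$. There are $c,C,\varepsilon_0>0$, depending only on $d,\alpha,p$, such that for $0<\varepsilon\le\varepsilon_0$,
$$
c\,\exp\Big(-\alpha\pi\sqrt{\sigma_p/\varepsilon}\Big)\le N_p(\varepsilon)-1\le C\exp\Big(-\alpha\pi\sqrt{\sigma_p/\varepsilon}\Big).
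$$

Since $N_p$ is nondecreasing, the same bounds hold on any interval $(0,\varepsilon_1]$ with $N_p(\varepsilon_1)<\infty$, with constants depending also on $\varepsilon_1$.

To my knowledge all three theorems are new, and the sharp constants in Theorem 2 are new also for $p=2$.

## 2. Preliminaries

Write $\theta=1/p$, $\theta'=1/p'$, $\lambda=\theta-\frac12$ and $\sigma=\sigma_p$. All constants may depend on $d,\alpha,p$. Let $S$ be the unit sphere, with counting measure if $d=1$. Fix $\eta:\mathbb R\to[0,1]$ that vanishes on $(-\infty,1]$, equals $1$ on $[2,\infty)$, and has all its positive powers smooth.

We use the following facts. The first is classical, and the others are in [1, Sections 2 and 5, Appendix].

- **(F1)** $A|x|^{-b}=\kappa(b)|x|^{-b-\alpha}$ for $x\ne0$ and $0<b<m$, as a principal value integral.
- **(F2)** $P_t=e^{-tA}$ is convolution with a radial probability density $p_t$. One has $p_t/t\le C\nu$, and $p_t/t\to\nu$ as $t\to0$.
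- **(F3)** $\mathcal E_p[u]=\lim_{t\to0}t^{-1}\langle u-P_tu,u^{\langle p-1\rangle}\rangle$ for $u\in L^p$. Hence $\mathcal E_p$ and $I_p$ are finite on the $L^p$-domain of $A$, which contains $C_c^\infty$.
- **(F4)** Let $V_n=(K_p+\varepsilon)\min(|x|^{-\alpha},n)$. The nonnegative kernels of $e^{-t(A-V_n)}$ increase to the Feynman–Kac kernel, and $N_p=N_{p'}$.
- **(F5)** If $t\mapsto u(t)$ is $C^1$ in $L^p$, then $|u|^p$ is $C^1$ in $L^1$, with derivative $pu^{\langle p-1\rangle}u'$.

Let $G(x)=|x|^{-m}$, $w=u^{\langle p/2\rangle}/\sqrt G$, and
$$
Y(a,b)=\theta'a^2+\theta b^2-a^{\langle2\theta'\rangle}b^{\langle2\theta\rangle}\ge0 .
$$
In the notation of [1], $Y(a,b)=\frac1pF_p(a^{\langle2/p\rangle},b^{\langle2/p\rangle})$. The deficit in (1) is therefore
$$
D_p[u]=\iint Y(w(x),w(y))\,G(x)^{\theta'}G(y)^\theta\,\nu(x,y)\,dy\,dx. \tag{2}
$$

Put $x=e^{-s}\xi$ and $y=e^{-s-r}\xi'$ with $\xi,\xi'\in S$. Then $dx=|x|^d\,ds\,d\xi$ and
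$$
\nu(x,y)\,dy=|x|^{-\alpha}e^{-mr/2}\,\Theta\,dr\,d\xi',\qquad \Theta=\mathcal A_{d,-\alpha}(2\cosh r-2\xi\cdot\xi')^{-(d+\alpha)/2}.
$$
Consequently
$$
D_p[u]=\int Y\big(w(s,\xi),w(s+r,\xi')\big)\,e^{\lambda mr}\,\Theta\,ds\,dr\,d\xi\,d\xi'. \tag{3}
$$
The function $k(r)=\int_S\Theta\,d\xi'$ is even. It is comparable to $|r|^{-1-\alpha}$ for $|r|\le1$ and to $e^{-(d+\alpha)|r|/2}$ for $|r|\ge1$.

Fix $x$ and regard $r=\log(|x|/|y|)$ as a function of $y$. By (F1), $A[e^{br}](x)=\kappa(b)|x|^{-\alpha}$. After subtracting the linear Taylor term near $y=x$, the integral converges absolutely and can be differentiated in $b$. This gives
$$
A[r^je^{br}](x)=\kappa^{(j)}(b)|x|^{-\alpha},\qquad\text{and so}\qquad \kappa''(b)=-\int_{\mathbb R} r^2e^{(b-m/2)r}k(r)\,dr<0. \tag{4}
$$
By symmetry, $\kappa'(b)>0$ for $b<m/2$.

### Radial test functions

Call $w:\mathbb R\to[0,\infty)$ *admissible* if all its positive powers belong to $C_c^\infty(\mathbb R)$. Set $u_w(x)=|x|^{-m/p}w(s)^{2/p}$, where $s=\log(1/|x|)$. Then
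$$
\int V(s)\frac{u_w^p}{|x|^\alpha}dx=|S|\int Vw^2ds,\qquad D_p[u_w]=|S|\iint Y(w(s),w(s+r))\,e^{\lambda mr}k(r)\,ds\,dr .
$$
For $a,b\ge0$ we have
$$
|Y(a,b)-2\theta\theta'(a-b)^2|\le C|a^{2/3}-b^{2/3}|^3, \tag{5}
$$
$$
\big|\tfrac12(Y(a,b)+Y(b,a))-2\theta\theta'(a-b)^2\big|\le C|a^{1/2}-b^{1/2}|^4. \tag{6}
$$
Indeed, by homogeneity we may take $a=1+t$ and $b=1-t$ with $|t|\le1$. Taylor's formula shows that $Y-2\theta\theta'(a-b)^2$ is $O(t^3)$, so its even part is $O(t^4)$. Compactness gives the rest.

**Lemma 4.** For admissible $w$,
$$
|S|^{-1}D_p[u_w]\le\sigma\int w'^2+C\int|(w^{2/3})'|^3 .
$$
If $w$ is symmetric about some point, the last integral can be replaced by $\int|(w^{1/2})'|^4$.

*Proof.* Use (5), the bound $\|g(\cdot+r)-g\|_j\le|r|\,\|g'\|_j$, and the identity $2\theta\theta'\int r^2e^{\lambda mr}k\,dr=\sigma$ from (4).

If $w(s)=w(c-s)$, the substitution $s\mapsto c-s-r$ exchanges the two arguments of $Y$. So $Y$ may be symmetrized, and (6) applies. ∎

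For $L\ge4$ define an admissible function, supported in $[-L+1,-1]$, by
$$
w_L(-y)=\eta(y)\,\eta(L-y)\,\frac L\pi\sin\frac{\pi y}L,
$$
and let $f_L=u_{w_L}$. The function $w_L$ is symmetric, and $|(w_L^{1/2})'(-y)|^4\le C\min(y,L-y)^{-2}$ on its support. Hence
$$
D_p[f_L]\le|S|\Big(\frac{\sigma L}2+C\Big),\qquad I_p[f_L]\ge|S|\Big(\frac{L^3}{2\pi^2}-C\Big). \tag{7}
$$

## 3. Proof of Theorem 1

**The inequality.** Keep $v=u^{\langle p/2\rangle}$, and hence $w$, fixed while $p$ varies. Put $a=w(x)$, $b=w(y)$ and $g=\log(G(y)/G(x))$. Symmetrizing (2) gives
$$
pp'D_p[v^{\langle2/p\rangle}]=\iint\Phi_\lambda\sqrt{G(x)G(y)}\,\nu\,dy\,dx,\qquad 
\Phi_\lambda=\frac{Y(a,b)e^{\lambda g}+Y(b,a)e^{-\lambda g}}{2\theta\theta'} .
$$
It suffices to show that $\Phi_\lambda$ is a nondecreasing function of $|\lambda|$. The case $a=b=0$ is trivial, so by symmetry assume $a\ne0$. Let $X=b^2/a^2$. By Taylor's formula,
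$$
Y(|a|,|b|)=a^2(\theta'+\theta X-X^\theta)=\theta\theta'a^2\int_1^X(X-t)\,t^{-3/2+\lambda}\,dt .
$$
Also $Y(a,b)-Y(|a|,|b|)=2(ab)_-X^\lambda$, read as $0$ when $ab\geq0$. The same formulas hold for $Y(b,a)$ with $-\lambda$ in place of $\lambda$. Since $\theta\theta'=\frac14-\lambda^2$,
$$
\Phi_\lambda=a^2\int_1^X(X-t)\,t^{-3/2}\cosh\big(\lambda(g+\log t)\big)\,dt+\frac{8(ab)_-}{1-4\lambda^2}\cosh\big(\lambda(g+\log X)\big).
$$
Both terms are nondecreasing in $|\lambda|$, whether $X>1$ or $X<1$.

**Sharpness.** Fix an admissible $\phi\not\equiv0$ and $0<\tau<\frac12$. Put
$$
w_n=\phi(s)(1+\tau\sin ns),\qquad J_n(r)=\|w_n(\cdot+r)-w_n\|_2^2,\qquad Q_n=\int J_nk\,dr .
$$
For $1/n\le r\le2/n$ we have, with an error in $L^2$,
$$
w_n(s+r)-w_n(s)=2\tau\phi(s)\sin(nr/2)\cos(ns+nr/2)+O(1/n).
$$
Hence $Q_n\ge c\tau^2n^\alpha$ for large $n$, with $c$ independent of $\tau$.

The functions $J_n$ are even and uniformly bounded, so
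$$
\int J_ne^{\lambda mr}k\,dr=Q_n+\int J_n\,(\cosh(\lambda mr)-1)\,k\,dr=Q_n+O(1).
$$
Moreover,
$$
\|w_n^{2/3}(\cdot+r)-w_n^{2/3}\|_3^3\le C|r|^3+C\tau^3\min(1,|nr|)^3 .
$$
Thus the error term in (5) contributes at most $C+C\tau^3n^\alpha$, and
$$
pp'D_p[u_{w_n}]=2|S|\,Q_n\,(1+O(\tau)+o(1)),\qquad n\to\infty .
$$
The same formula holds for $qq'D_q[u_{w_n}^{p/q}]$. Let $n\to\infty$ and then $\tau\to0$.

**The converse.** By homogeneity and compactness, $Y(a,b)\le C(a-b)^2$ on $\mathbb R^2$. So the part of (3) with $|r|\le1$ is at most $CD_2[v]$. Put
$$
J(r)=\int|w(s+r,\xi')-w(s,\xi)|^2\,ds\,d\xi\,d\xi' .
$$
Insert $n-1$ intermediate points, equally spaced in $s$, and average over their angles. This gives $J(r)\le n^2J(r/n)$. Since $\Theta\ge c$ for $|r|\le1$,
$$
\int_{|r|\le n}J\le n^3\int_{|r|\le1}J\le Cn^3D_2[v].
$$
For $|r|\ge1$ we have $e^{\lambda mr}\Theta\le Ce^{-\alpha|r|}$. The rest of (3) is therefore at most $C\sum_nn^3e^{-\alpha n}D_2[v]$. ∎

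*Remark.* The proof of the inequality works for any symmetric kernel and any $G>0$. It therefore applies also to the ground state remainders in [4, 5, 7]. For constant $G$ and positive functions it reduces to the extended Stroock–Varopoulos inequality of Mossel, Oleszkiewicz and Sen [12].

## 4. Slowly varying ground states

Let $M\ge1$ and $\rho:\mathbb R\to(0,1]$. We call $f\in C^4(\mathbb R)$ *$(M,\rho)$-slow* if $1/\rho$ is $M$-Lipschitz and $|f^{(j)}|\le M\rho^j$ for $1\le j\le4$.

**Lemma 5.** Given $b\in(0,m)$ and $M$, there are $\rho_0,C>0$ with the following property. Let $f$ be $(M,\rho)$-slow with $\rho\le\rho_0$, and let $h(x)=|x|^{-b}e^{f(s)}$, where $s=\log(1/|x|)$. Then for $x\ne0$,
$$
|h-P_th|/t\le Ch|x|^{-\alpha},\qquad (h-P_th)/t\to Ah\quad(t\to0),
$$
and, up to an error of at most $C\rho(s)^4$,
$$
\frac{|x|^\alpha Ah}{h}=\kappa(b)+\kappa'(b)f'+\frac{\kappa''(b)}2(f''+f'^2)+\frac{\kappa'''(b)}6(f'''+3f'f''+f'^3). \tag{8}
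$$

*Proof.* Choose $\rho_0$ with $M\rho_0\le\frac12\min(b,m-b)$. Then $h(y)\le h(x)(1+|x|^m/|y|^m)$ for all $y\neq0$. Also $|\nabla^2h(y)|\le Ch(x)|x|^{-2}$ for $|y-x|<|x|/2$. Since $p_t$ is radial,
$$
\frac{(h-P_th)(x)}t=\int\big[h(x)-h(y)+\nabla h(x)\cdot(y-x)\mathbf 1_{|y-x|<|x|/2}\big]\frac{p_t(x-y)}t\,dy .
$$
The absolute value of the bracket has integral at most $Ch(x)|x|^{-\alpha}$ against $\nu(x,y)\,dy$. Now (F2) and dominated convergence give the first two claims.

Let $E=e^f$ and write
$$
E(s+r)=\sum_{j\le3}\frac{E^{(j)}(s)}{j!}r^j+\mathcal R(r).
$$
The Lipschitz condition gives $\rho(s+r)\le\rho(s)(1+M\rho_0|r|)$. Since $|E^{(4)}|\le C\rho^4E$,
$$
|\mathcal R(r)|\le CE(s)\rho(s)^4\,r^4(1+|r|)^4e^{M\rho_0|r|}.
$$
By (4),
$$
|x|^{\alpha+b}Ah(x)=\sum_{j\le3}\frac{\kappa^{(j)}(b)}{j!}E^{(j)}(s)-\int\mathcal R(r)\,e^{(b-m/2)r}k(r)\,dr .
$$
The last integral is $O(E\rho^4)$ because $|b-m/2|+M\rho_0<m/2$. ∎

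Set
$$
\gamma=\theta\,\kappa'(\theta m),\qquad \beta=\frac{(\theta-\theta')\,\kappa'''(\theta m)}{3\kappa''(\theta m)} .
$$
The next lemma uses a two-function version of the ground state argument of [1]. This is an infinitesimal form of Schur's test.

**Lemma 6.** Given $M$, there are $\rho_0,C>0$ with the following property. Let $\psi,\chi$ be $(M,\rho)$-slow with $\rho\le\rho_0$. Assume that $\chi$ is bounded below, and put $z=\psi'$. Then there is a bounded function $W$ satisfying
$$
\Big|W-K_p+\frac\sigma4\big[2z'+z^2+\beta(3zz'+z^3)\big]-\gamma\chi'\Big|\le C\big(\rho^4+\rho|\chi'|+|\chi''|+|\chi'''|\big) \tag{9}
$$
such that, for all $R>0$ and all $u\in L^p$ with $I_p[u]<\infty$, writing $s=\log(R/|x|)$,
$$
\liminf_{t\to0}\frac1t\big\langle u-P_tu,\ u^{\langle p-1\rangle}e^{-\chi(s)}\big\rangle\ge\int W(s)\,e^{-\chi(s)}\frac{|u|^p}{|x|^\alpha}\,dx. \tag{10}
$$

For $\chi=0$ the left side of (10) is $\mathcal E_p[u]$, by (F3).

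*Proof.* By scaling, take $R=1$. Put $\omega=e^{-\chi}$ and
$$
h_1=|x|^{-\theta m}e^{\theta(\psi+\chi)},\qquad h_2=h_1^{p-1}\omega=|x|^{-\theta'm}e^{\theta'\psi-\theta\chi},\qquad v=|u|/h_1 .
$$
Young's inequality gives
$$
|u(x)|^{p-1}|u(y)|\,\omega(x)\le\big(\theta'v(x)^p+\theta v(y)^p\big)h_2(x)h_1(y).
$$
Integrate against $p_t(x-y)$ and use $v^ph_1h_2=|u|^p\omega$. We obtain
$$
\langle u-P_tu,u^{\langle p-1\rangle}\omega\rangle\ge\int|u|^p\omega\,\Big(\theta'\,\frac{h_1-P_th_1}{h_1}+\theta\,\frac{h_2-P_th_2}{h_2}\Big)dx .
$$
Lemma 5 and dominated convergence give (10) with
$$
W=|x|^\alpha\big(\theta'Ah_1/h_1+\theta Ah_2/h_2\big).
$$

Now insert (8), using $\kappa^{(j)}(\theta'm)=(-1)^j\kappa^{(j)}(\theta m)$. Consider first the terms not involving $\chi$. Those of first order cancel. Those of second and third order are
$$
\tfrac12\theta\theta'\kappa''(\theta m)(2z'+z^2)\qquad\text{and}\qquad\tfrac16\theta\theta'(\theta-\theta')\kappa'''(\theta m)(3zz'+z^3).
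$$
The first-order terms involving $\chi$ add up to $(\theta\theta'+\theta^2)\kappa'(\theta m)\chi'=\gamma\chi'$. All other terms are bounded by the right side of (9). ∎

## 5. Proof of Theorem 2(a) and (b)

Put $Z_n=\sum_{j\le n}\Pi_j^{-1}$ and $U_n=\sum_{j\le n}\Pi_j^{-2}$. As in [11], the relation $\ell_{j+1}'=1/\Pi_j$ gives
$$
(1/\Pi_j)'=-Z_j/\Pi_j,\qquad 2Z_n'+Z_n^2=-U_n. \tag{11}
$$

We need bounds uniform in $n$. The inequality $\log(1+y)\ge2y/(2+y)$ and induction show that $\ell_j\ge1+2/j$ for $s\ge3$. Hence $\Pi_j\ge s(j+1)(j+2)/6$ and $Z_n\le3/s$. By (11), Leibniz's rule and induction on $i$,
$$
|(1/\Pi_j)^{(i)}|\le C_is^{-i}/\Pi_j,
$$
with $C_i$ independent of $j$. Therefore $Z=Z_\infty$ is smooth, $|Z^{(i)}|\le3C_is^{-i-1}$, and $2Z'+Z^2=-U$, where $U=U_\infty$.

**(a)** We may assume $\mathcal E_p[u]<\infty$, so that $I_p[u]<\infty$. For $T\ge6$ take
$$
\psi'(s)=Z(s)\,\eta(2s/T),\qquad\chi=0,\qquad\rho=1/\max(s,T).
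$$
Then $\psi$ is $(M,\rho)$-slow with $M$ independent of $T$. For large $T$, Lemma 6 gives $W\ge K_p-CT^{-2}\ge0$ everywhere, and
$$
W(s)\ge K_p+\frac\sigma4U(s)-Cs^{-3},\qquad s\ge T,
$$
with $C$ independent of $T$.

Let $B=16C/\sigma$ and take $T\ge B$. Each term of $U$ is decreasing, so for $s\geq T$,
$$
U(s)-U(s+B)\ge s^{-2}-(s+B)^{-2}\ge\frac B{4s^3}.
$$
Thus $W(s)\ge K_p+\frac\sigma4U(s+B)$ for $s\ge T$. Apply (10) with $s=\log(e^T/|x|)$. This proves (a) with $R=e^{T+B}$.

**(b)** By scaling, take $R=1$. Dilating an admissible function, choose an admissible $\phi$ with
$$
\sigma\int\phi'^2<\Big(c-\frac\sigma4\Big)\int\phi^2 .
$$
For large $N$ put $w=\Pi_n^{1/2}\,\phi(\ell_{n+1}-N)$. Its support moves to $+\infty$ as $N\to\infty$.

By (11), $(\Pi_n^{1/2})''=-\frac14U_n\Pi_n^{1/2}$. Integration by parts and the relation $d\ell_{n+1}=ds/\Pi_n$ give
$$
\int w'^2-\frac14\int U_nw^2=\int\phi'^2,\qquad\int\Pi_n^{-2}w^2=\int\phi^2 .
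$$
Also $|(w^{2/3})'|^3\le C\Pi_ns^{-3}$, which is integrable at infinity, and $\|u_w\|_p^p=|S|\int w^2e^{-\alpha s}ds\to0$. By (1) and Lemma 4, for $u=u_w$ the left side of (b) minus the right side is at most
$$
|S|\Big(\sigma\int\phi'^2-\Big(c-\frac\sigma4\Big)\int\phi^2\Big)+o(1).
$$
This is negative for large $N$. ∎

## 6. A Riccati profile, and proof of Theorem 2(c)

Let $0<\mu\le\delta\le\frac14$ with $9|\beta|\delta\le1$. In this section and the next, constants are independent of $\delta$ and $\mu$ until $\delta$ is fixed, unless a subscript indicates otherwise.

Write $\rho=(\mu^2+z^2)^{1/2}$, and let $z(s)$ solve
$$
z'=F(z):=-\frac{\rho^2+\beta z^3+\rho^4/\delta^2}{2+3\beta z}\;\eta\big(4-|z|/\delta\big),\qquad z(0)=-\delta .
$$
Here $F=0$ for $|z|\ge3\delta$. The function $F$ is smooth and nonpositive, and it is negative on $[-2\delta,2\delta]$. So $z$ is defined on $\mathbb R$ and nonincreasing, with $|z|\le3\delta$ and $\rho\le4\delta$.

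Using $1/\delta\le4/\rho$, we get $|F^{(i)}(z)|\le C\rho^{2-i}$ for $i=0,1,2$. Hence
$$
|z^{(j)}|\le C\rho^{j+1}\quad(0\le j\le3),\qquad|(1/\rho)'|=|zz'|/\rho^3\le C. \tag{12}
$$
So a primitive $\psi$ of $z$ is $(M,\rho)$-slow, with $M$ independent of $\delta$ and $\mu$.

Define
$$
Q=-\frac\sigma4\big[2z'+z^2+\beta(3zz'+z^3)+\mu^2\big].
$$
The differential equation and (12) give
$$
Q=\frac{\sigma\rho^4}{4\delta^2}\quad\text{where }|z|\le2\delta,\qquad|Q|\le C\delta^2\quad\text{everywhere}. \tag{13}
$$

Define $L_\mu>0$ by $z(-L_\mu)=\delta$. Then
$$
L_\mu=\int_{-\delta}^\delta\frac{(2+3\beta z)\,dz}{\rho^2+\beta z^3+\rho^4/\delta^2}=\int_{-\delta}^\delta\Big(\frac2{\rho^2}+\frac{3\beta z}{\rho^2}-\frac{2\beta z^3}{\rho^4}+O_\delta(1)\Big)dz .
$$
The two middle terms are odd in $z$. Therefore
$$
L_\mu=\frac4\mu\arctan\frac\delta\mu+O_\delta(1)=\frac{2\pi}\mu+O_\delta(1). \tag{14}
$$

**Proof of Theorem 2(c).** The upper bound follows from (7).

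For the lower bound, apply Lemma 6 with this $\psi$, with $\chi=0$ and with $R=1$. Fix $\delta$ small. By (9) and (13), on $[-L_\mu,0]$,
$$
W-K_p-\frac{\sigma\mu^2}4\ge\Big(\frac\sigma{4\delta^2}-C\Big)\rho^4\ge0 .
$$
By (14), the choice $\mu=2\pi/(L+C_\delta)$ with a suitable $C_\delta$ ensures $L_\mu\ge L$. So the Hardy constant of the annulus is at least $K_p+\pi^2\sigma(L+C_\delta)^{-2}$. ∎

## 7. Proof of Theorem 3

The quantities $N_p$, $K_p$ and $\sigma_p$ do not change when $p$ is replaced by $p'$. So assume $p>2$. Then $\gamma>0$. Put
$$
\mu=2\sqrt{\varepsilon/\sigma},\qquad\Lambda=2\pi/\mu=\pi\sqrt{\sigma/\varepsilon}.
$$

### 7.1. The upper bound

We construct a time-dependent weight for which the weighted $L^p$ norm of solutions does not increase. The weight will be at most $1+Ce^{-\alpha\Lambda}$, and will tend to $1$ as $t\uparrow1$.

**Step 1: the weight profile.** Take $z,\rho,\psi$ from Section 6. Define $\chi=\chi_1+\chi_2$ by $\chi_1(-\infty)=\chi_2(-\infty)=0$ and
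$$
\chi_1'=\delta^{3/2}\,\eta(-z/\delta),\qquad\chi_2'=-e^{\alpha s}\,\eta(z/\delta).
$$
On the support of $\chi_1'$ we have $s\ge0$ and $\rho\ge\delta$. On the support of $\chi_2'$ we have $s\le-L_\mu$. In particular,
$$
\chi\ge-\alpha^{-1}e^{-\alpha L_\mu}. \tag{15}
$$

By (12), $|(z/\delta)^{(j)}|\le C\delta^j$ for $j\le3$. Hence for $1\le j\le4$,
$$
|\chi_1^{(j)}|\le C\delta^{j+1/2}\,\mathbf 1_{\rho\ge\delta},\qquad|\chi_2^{(j)}|\le Ce^{-\alpha L_\mu}.
$$
By (14), there is $\mu_0(\delta)>0$ such that $e^{-\alpha L_\mu}\le\mu^4\le\rho^4$ whenever $\mu\le\mu_0(\delta)$. Assume this from now on.

Then $\chi$ is $(M,\rho)$-slow with $M$ independent of $\delta$ and $\mu$. So Lemma 6 applies for small $\delta$. The right side of (9) is at most
$$
C\rho^4+C\delta^{5/2}\mathbf 1_{\rho\ge\delta}\le C\delta^{1/2}\,\rho^4/\delta^2 .
$$

**Step 2: a pointwise inequality.** We claim that for small $\delta$,
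$$
W-\frac\gamma2e^{-\alpha s}\chi'\ge K_p+\varepsilon\qquad\text{on }\mathbb R. \tag{16}
$$
The location of the supports gives
$$
\Big(1-\frac12e^{-\alpha s}\Big)\chi'\ge\frac12\delta^{3/2}\eta(-z/\delta)+\frac12\eta(z/\delta)-\rho^4\ge\frac12\delta^{3/2}\,\mathbf 1_{|z|\ge2\delta}-\rho^4 .
$$
Since $\varepsilon=\sigma\mu^2/4$, estimate (9) shows that the left side of (16) minus the right side is at least
$$
Q+\frac\gamma2\delta^{3/2}\,\mathbf 1_{|z|\ge2\delta}-C\delta^{1/2}\rho^4/\delta^2 .
$$
Now use (13).

- Where $|z|\le2\delta$, this is at least $(\sigma/4-C\delta^{1/2})\rho^4/\delta^2$.
- Where $|z|\ge2\delta$, it is at least $\frac\gamma2\delta^{3/2}-C\delta^2$.

Both are nonnegative for small $\delta$, which proves (16). Fix such a $\delta$.

**Step 3: monotonicity.** For $0\le t<1$ set
$$
R(t)^\alpha=\frac{\alpha p\gamma}2(1-t),\qquad s=\log\frac{R(t)}{|x|},\qquad\omega(t,x)=e^{-\chi(s)} .
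$$
Then
$$
\partial_t\omega=\frac{\chi'(s)\,\omega}{\alpha(1-t)}=\frac{p\gamma}2\,e^{-\alpha s}\chi'(s)\,\frac{\omega}{|x|^{\alpha}} .
$$
Since $\omega,\chi',\chi''$ are bounded, the map $t\mapsto\omega(t,\cdot)$ is $C^1$ from $[0,1)$ to $L^\infty$.

Let $f$ belong to the $L^p$-domain of $A$, and put $u(t)=e^{-t(A-V_n)}f$. As $V_n$ is bounded, $u$ is $C^1$ in $L^p$ and stays in that domain. By (F3), (F5), (10) and (16),
$$
\begin{aligned}
\frac d{dt}\int|u|^p\omega&=-p\langle Au,u^{\langle p-1\rangle}\omega\rangle+p\int V_n|u|^p\omega+\int|u|^p\partial_t\omega\\
&\le-p\int\Big(W-K_p-\varepsilon-\frac\gamma2e^{-\alpha s}\chi'\Big)\frac{|u|^p\omega}{|x|^\alpha}\,dx\le0 .
\end{aligned}
$$
As $t\uparrow1$, we have $s\to-\infty$ and $\omega(t,x)\to1$ for each $x\ne0$. Dominated convergence and (15) give
$$
\|u(1)\|_p^p\le\exp\big(\alpha^{-1}e^{-\alpha L_\mu}\big)\,\|f\|_p^p .
$$
This extends to all $f\in L^p$ by density. Let $n\to\infty$, using (F4) and monotone convergence. By (14),
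$$
N_p(\varepsilon)\le1+Ce^{-\alpha\Lambda}.
$$

### 7.2. The lower bound

Let $\varepsilon\le1$ be so small that $N_p(\varepsilon)\le2$. Take $f=f_L$ from (7), with $L=\Lambda+B$, and put $g=f^{p-1}$. Both functions are smooth and supported in $\{1<|x|<e^L\}$.

Let $H=A-V_1$. On the support of $f$ we have $V_1=(K_p+\varepsilon)|x|^{-\alpha}$. By (1) and (7),
$$
-\langle Hf,g\rangle=\varepsilon I_p[f]-D_p[f]\ge|S|\Big(\frac{\sigma L}2\Big(\frac{L^2}{\Lambda^2}-1\Big)-C\Big)\ge|S|(\sigma B-C).
$$
Fix $B\ge4$, independent of $\varepsilon$, so that the right side is at least $1$. Also,
$$
\langle f,g\rangle=\|f\|_p\|g\|_{p'}=\|f\|_p^p\le|S|\int_0^L(L-y)^2e^{\alpha y}\,dy\le Ce^{\alpha\Lambda}. \tag{17}
$$

We next show that, uniformly in $L$,
$$
\|Hf\|_p+\|Hg\|_{p'}\le C. \tag{18}
$$
On $[1,L-1]$ the function $\frac L\pi\sin\frac{\pi y}L$ lies between $2/\pi$ and $y$, and its first two derivatives are bounded by $1$. Hence
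$$
|\nabla^jf(x)|\le C|x|^{-m/p-j}(1+\log|x|)^2,\qquad |x|\ge1,\quad j\le2 .
$$
Use a smooth dyadic partition of unity to write $f=\sum_{n\ge0}f^{[n]}$, with $f^{[n]}$ supported in $\{2^{n-1}\le|x|\le2^{n+1}\}$. For smooth $\phi$ supported in $\{|x|\le2\}$ one has $|A\phi|\le C\|\phi\|_{C^2}(1+|x|)^{-d-\alpha}$. Rescaling this bound, and using $V_1\le C|x|^{-\alpha}$, we get
$$
\|Hf^{[n]}\|_p\le C(1+n)^2\,2^{n(d/p-m/p-\alpha)}=C(1+n)^2\,2^{-n\alpha/p'} .
$$
This is summable. The same argument applies to $g=|x|^{-m/p'}w_L^{2/p'}$ with $p$ and $p'$ exchanged. This proves (18).

Finally, let $\varphi(t)=\langle e^{-tH}f,g\rangle$. Then $\varphi(0)=\|f\|_p^p$ and $\varphi'(0)\ge1$. By (F4), $\|e^{-tH}\|_{p\to p}\le N_p(\varepsilon)\le2$. So (18) gives
$$
|\varphi''(t)|=|\langle e^{-tH}Hf,Hg\rangle|\le C.
$$
Therefore
$$
N_p(\varepsilon)\,\|f\|_p^p\ge\varphi(t)\ge\|f\|_p^p+t-Ct^2/2 .
$$
Take $t=1/C$ and use (17). This gives $N_p(\varepsilon)-1\ge c\,e^{-\alpha\Lambda}$, and Theorem 3 is proved. ∎
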